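# Exact collapse threshold of coupled waves with four-wave mixing and walk-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two optical beams undergoing four-wave mixing, phase mismatch and walk-off at the same time are studied in a Kerr medium with two transverse dimensions. It is proved that collapse can occur at total power $P$ if and only if $P\ge P_c\min\{1,2/(1+A+B)\}$, where $P_c$ is the Townes power and $A$, $B$ measure cross-phase modulation and four-wave mixing. Neither mismatch nor walk-off raises this threshold. Whenever four-wave mixing lowers it, the values of the Hamiltonian and momentum that allow collapse at threshold are determined exactly, and every such collapse obeys one explicit law. Inhibition by large mismatch or walk-off is proved for a fixed input beam.

PACS numbers: 42.65.Jx, 42.65.Tg, 05.45.Yv

---

A light beam in a focusing Kerr medium can collapse only if it carries enough power [1]. For the (2+1)-dimensional nonlinear Schrödinger (NLS) equation $i\partial_z\phi+\nabla^2\phi+|\phi|^2\phi=0$, the threshold is the power $P_c\simeq11.7$ of the Townes mode $Q$, the positive radial decaying solution of $\nabla^2Q-Q+Q^3=0$ [2,3]. The beams that collapse with exactly this power are lens transforms of $Q$ [4,5]. Two copropagating waves also interact through cross-phase modulation and four-wave mixing (FWM), of strengths $A$ and $B$, and they generally have a phase mismatch $\beta$ and a walk-off $\delta$. Bergé, Bang and Krolikowski [6] examined FWM and walk-off one at a time. Without walk-off, they excluded collapse for total powers below $P_c/(1+A+B)$, and noted that twice this value is the threshold for identical phase-matched waves. In their simulations of Gaussian beams of a given width, the threshold returned to $2P_c/(1+A)$ at large mismatch. Without FWM, it approached the power of two independent critical beams at large walk-off. They concluded that FWM favors collapse only near phase matching, and that walk-off opposes it.

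Sharp thresholds have since been obtained for incoherently coupled waves [7,8], as has a classification of their critical beams [9]. These results use scale and lens invariance, which mismatch and walk-off destroy when $B\neq0$. Collapse with a first-order coupling similar to walk-off has been studied in spin-orbit-coupled condensates by approximate and numerical means [10]. The closest rigorous works concern a single wave in an inhomogeneous medium [11,12]. In particular, Raphaël and Szeftel [12] showed that collapse at the critical power, at a nondegenerate maximum of the Kerr coefficient, is possible exactly when a shifted energy is positive, and they proved uniqueness. Result (II) below is modelled on their criterion but does not follow from it, since walk-off preserves translation invariance and acts at first order on the polarization.

In this letter, FWM, mismatch and walk-off are retained together, with arbitrary strengths. We find the exact set of powers at which collapse occurs and show that it does not depend on $\beta$ or $\delta$. The main tools are a corrected virial identity and a bound on the transport of power in the lens frame.

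We consider the model of Ref. [6] for $u=(u_1,u_2)$ and $x\in\mathbb R^2$,
$$i\partial_zu+\mathcal Lu+F(u)=0,\qquad \mathcal L=\nabla^2+i\sigma\,\delta\cdot\nabla-\beta\sigma,\tag{1}$$
$$F_n(u)=(|u_n|^2+A|u_{3-n}|^2)u_n+Bu_{3-n}^2u_n^*.$$
Here $\sigma=\mathrm{diag}(1,-1)$, $A,B\ge0$, $\beta\in\mathbb R$ and $\delta\in\mathbb R^2$. We put $\beta_1=-\beta_2=\beta$ and $\delta_1=-\delta_2=\delta$. In terms of the Stokes parameters $s=|u_1|^2-|u_2|^2$ and $t=2\,\mathrm{Im}(u_1^*u_2)$, one has $F=\partial G/\partial u^*$ with
$$G=\frac{1+A+B}{4}|u|^4-\frac{A+B-1}{4}s^2-\frac B2t^2.\tag{2}$$
We write $\|\cdot\|$ for the $L^2$ norm, $\langle f_1,f_2\rangle=\mathrm{Re}\int f_1^*\cdot f_2$, and $j=\mathrm{Im}(u^*\cdot\nabla u)$. Equation (1) conserves the power $P=\|u\|^2$, the momentum $J=\int j$, and the Hamiltonian $H=E+W+\beta S$, where
$$E=\|\nabla u\|^2-\int G,\qquad W=\mathrm{Im}\int u^*\cdot\sigma(\delta\cdot\nabla)u,\qquad S=\int s.\tag{3}$$

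The linear flow differs from free diffraction only by translations and phases, so the standard local theory applies [13]. An $H^1$ input has a unique solution, and finite variance and the Schwartz class are preserved. The solution continues unless $\|\nabla u\|\to\infty$ at a finite distance $z_c$, which we call *collapse*. Solutions that are bounded in $H^1$ depend continuously in $L^2$ on their input.

Direct differentiation gives the continuity equation
$$\partial_z|u|^2+\nabla\cdot\mathcal J=0,\qquad \mathcal J=2j+\delta s,\tag{4}$$
and, for $I=\int|x|^2|u|^2$ and $V=\int x\cdot j$, the virial identities
$$I_z=2\int x\cdot\mathcal J=4V+2\delta\cdot\!\int xs,\qquad V_z=2H-W-2\beta S.\tag{5}$$
For $B\ne0$ the term $W$ is neither conserved nor of one sign, which blocks the usual virial argument. We shall also use, for real $\varphi$,
$$H(e^{i\varphi}u)=H(u)+\int\nabla\varphi\cdot\mathcal J+\int|\nabla\varphi|^2|u|^2.\tag{6}$$
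Our results are expressed through
$$g=\max\Big\{1,\frac{1+A+B}{2}\Big\},\qquad P_*=\frac{P_c}{g}.\tag{7}$$

**(I)** *For all $A,B\ge0$, $\beta$ and $\delta$, Eq. (1) has a collapsing solution of power $P$ if and only if $P\ge P_*$.*

**(II)** *Let $B>0$ and $A+B>1$, and define*
$$\kappa=\frac1{P_c}\Big\langle\partial_1Q,\big[1-\nabla^2-(1-2B/g)Q^2\big]^{-1}\partial_1Q\Big\rangle,\qquad h=H-\frac{|J|^2}{P_*}+\kappa|\delta|^2P_*.\tag{8}$$
*Then $0<\kappa<1/4$. A collapsing solution with power $P_*$ and prescribed invariants $H$, $J$ exists if and only if $h>0$. Every such solution has finite variance and focuses all its power at one point. As $z\to z_c$,*
$$\|\nabla u\|\sim\frac{\|Q\|\,\|xQ\|}{2g\sqrt h\,(z_c-z)},\qquad \int|x-\bar x|^2|u|^2\sim4h(z_c-z)^2,\tag{9}$$
*where $\bar x(z)$ is the centroid.*

**(III)** *Fix an $H^1$ input of finite variance. (a) If $P<P_c\min\{1,2/(1+A)\}$ and $\delta$ is fixed, it never collapses when $|\beta|$ is large enough. (b) If each component has power below $P_c$, it never collapses when $|\delta|$ is large enough, whatever $\beta$.*

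The new content lies mainly in (II) and in the existence part of (I). The lower bound in (I) and statement (III) follow from established methods.

*1. Lower bound on the power:* Equation (2) and $s^2\le|u|^4$ give $G\le g|u|^4/2$. We apply the sharp inequality $\int|f|^4\le(2/P_c)\|f\|^2\|\nabla f\|^2$ [2] to $f=|u|$ and obtain
$$\int G\le\frac g2\int|u|^4\le\frac P{P_*}\|\nabla|u|\|^2\le\frac{P}{P_*}\|\nabla u\|^2.\tag{10}$$
Hence $H\ge(1-P/P_*)\|\nabla u\|^2-|\delta|\sqrt P\|\nabla u\|-|\beta|P$, and no collapse occurs for $P<P_*$.

The single-wave equation has collapsing solutions $\phi$ of every power $\ge P_c$, namely the lens transform of $Q$ and the solutions with input $kQ$, $k>1$ [2,13]. If $A+B\le1$, the choice $u=(e^{-i\beta z}\phi(x-\delta z,z),0)$ therefore proves (I). If $B=0$, the substitution
$$u_n=e^{-i\delta_n\cdot x/2+i(|\delta|^2/4-\beta_n)z}\phi_n\tag{11}$$
removes $\beta$ and $\delta$, and $\phi_1=\phi_2=\phi/\sqrt{1+A}$ proves (I) for $A>1$. In parts 2–5 we may thus assume $B>0$ and $A+B>1$.

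At $P=P_*$ we use a discriminant argument due to Banica [14]. For real $\tau$ and $\theta$, multiplying $u$ by $e^{i\tau\sigma\delta\cdot x}$ or by $e^{i\tau\theta(x)}$ leaves $|u|$ unchanged. By (10), the squared gradient norm of the product is at least $\int G(u)$ for every $\tau$. Therefore
$$W^2\le|\delta|^2P_*E,\qquad \Big(\int\nabla\theta\cdot j\Big)^2\le E\int|\nabla\theta|^2|u|^2.\tag{12}$$
The first inequality gives $0\le E\le2H+(2|\beta|+|\delta|^2)P_*$.

*2. Narrow beams at threshold:* Fix $H_0>0$. We call a field $f$ *narrow* if $P(f)=P_*$, $H(f)\le H_0$, and $\|\nabla f\|$ exceeds a sufficiently large constant. Constants $c,C>0$, and those implied by $O(\cdot)$, are uniform over narrow fields. Put $R=Q/\sqrt g$, so that $\|R\|^2=\|\nabla R\|^2=\frac g2\int R^4=P_*$.

Take a sequence of narrow fields with diverging gradient norms, and rescale it so that $\|\nabla f_k\|^2=P_*$. Since $E$ was bounded before rescaling, $E(f_k)\to0$. By (10), $|f_k|$ is then an optimizing sequence for the sharp inequality. By the variational characterization of $Q$ [3,5,15], it converges to $R$ in $H^1$ after translations.

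Any weak limit $U$ of $f_k$ has $|U|=R$, so the convergence is strong in $L^2$ and $L^4$. It follows that $\int G(U)=\frac g2\int R^4$, and (2) forces $s=t=0$. Moreover,
$$P_*\ge\|\nabla U\|^2=P_*+\int R^2|\nabla(U/R)|^2 .$$
The convergence is thus strong in $H^1$, and $U=e^{i\gamma}R\,(1,\pm1)/\sqrt2$. The symmetry $u_2\to-u_2$ lets us take the upper sign.

We now use the components $p=(f_1+f_2)/\sqrt2$ and $q=(f_1-f_2)/\sqrt2$. The matrix $\sigma$ exchanges them, $s=2\,\mathrm{Re}(p^*q)$, and
$$G=\tfrac g2(|p|^2+|q|^2)^2-2(g-1)[\mathrm{Re}(p^*q)]^2-2B[\mathrm{Im}(p^*q)]^2.$$
By the above and the implicit function theorem, a narrow field can be written as
$$(p,q)=\frac{e^{i\gamma}}{\lambda}U(y),\qquad y=\frac{x-X}{\lambda},\qquad U=(R+\epsilon,\chi).\tag{13}$$
Here $\epsilon=\epsilon_1+i\epsilon_2$ and $\chi=a+ib$, the size $n=\|\epsilon\|_{H^1}+\|\chi\|_{H^1}$ is small, and
$$\langle\epsilon_1,\Lambda R\rangle=0,\qquad\langle\epsilon_1,\nabla R\rangle=0,\qquad\langle\epsilon_2,R\rangle=0,\qquad\Lambda=1+y\cdot\nabla.\tag{14}$$

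The functional $E+P$ is stationary at $(R,0)$, where $E=0$. Since $G$ is even in $q$, every cubic term of its expansion contains $\epsilon$. Thus
$$\lambda^2E=\mathcal Q(\epsilon)+\langle L_aa,a\rangle+\langle L_bb,b\rangle+O(n^2\|\epsilon\|_{H^1}+n^4),\tag{15}$$
where $\mathcal Q(\epsilon)=\langle L_+\epsilon_1,\epsilon_1\rangle+\langle L_-\epsilon_2,\epsilon_2\rangle$ and
$$L_+=1-\nabla^2-3Q^2,\qquad L_-=1-\nabla^2-Q^2,$$
$$L_a=L_-+2(g-1)R^2,\qquad L_b=L_-+2BR^2.$$

It is known [3,16] that $L_-\ge0$, with kernel spanned by $R$, and that $L_+\ge0$ on $R^\perp$, with kernel spanned by the components of $\nabla R$. As $L_+\Lambda R=-2R$, the form of $L_+$ vanishes in $R^\perp$ only on the span of $\Lambda R$ and $\nabla R$. Conditions (14) therefore give
$$\mathcal Q(\epsilon)\ge c\|\epsilon\|_{H^1}^2-C\langle\epsilon_1,R\rangle^2,$$
and $\langle\epsilon_1,R\rangle=O(n^2)$ because $P=P_*$. The operators $L_a$ and $L_b$ add positive potentials to $L_-$, so they are coercive on $H^1$. Since $E$ is bounded, (15) yields $n\le C\lambda$. In particular, $\lambda\|\nabla f\|=\sqrt{P_*}+O(\lambda)$.

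The other terms of $H$ are
$$W=-\frac2\lambda\langle b,\delta\cdot\nabla R\rangle+O(\|\epsilon\|_{H^1}),\qquad S=2\langle a,R\rangle+O(\lambda\|\epsilon\|).\tag{16}$$
We introduce the odd Schwartz function $\psi=L_b^{-1}\,\delta\cdot\nabla R$. By rotation invariance,
$$K\equiv\langle\psi,\delta\cdot\nabla R\rangle=\kappa|\delta|^2P_*.$$
Note that $\kappa P_c=\max_b\,[\,2\langle b,\partial_1Q\rangle-\langle L_bb,b\rangle\,]$ is positive and strictly decreasing in $B/g$. At $B=0$ it equals $P_c/4$, because $L_-(y_1Q)=-2\partial_1Q$. Hence $0<\kappa<1/4$.

Set $\tilde b=b-\lambda\psi$ and $m=\|\epsilon\|_{H^1}+\|a\|_{H^1}+\|\tilde b\|_{H^1}$. Completing the square in $b$ in (15) and (16) gives
$$\lambda^2(H+K)=\mathcal Q(\epsilon)+\langle L_aa,a\rangle+\langle L_b\tilde b,\tilde b\rangle+O(\lambda^2m+\lambda^4).$$
Young's inequality then leads to the basic estimate
$$c\,m^2-C\lambda^4\le\lambda^2(H+K)\le Cm^2+C\lambda^4.\tag{17}$$

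*3. FWM with walk-off, and the collapse law:* The boost $u\to e^{ik\cdot x-i|k|^2z}u(x-2kz,z)$ maps solutions to solutions, with $\beta$ replaced by $\beta-\delta\cdot k$. For $k=-J/P_*$ it turns $(H,J)$ into $(H-|J|^2/P_*,0)$. Since $\beta$ is arbitrary, we assume from now on that $J=0$, so that $h=H+K$.

Along a narrow solution the parameters in (13) are $C^1$, since (14) involves only smooth test functions. With a dot denoting $\lambda^2\partial_z$, Eq. (1) becomes
$$i\dot U+\nabla^2U-U+F(U)=\mathcal MU-i\lambda\sigma\,\delta\cdot\nabla U+\lambda^2\beta\sigma U,\tag{18}$$
where $\mathcal M=i(\dot\lambda/\lambda)\Lambda+i(\dot X/\lambda)\cdot\nabla+\dot\gamma-1$. Let $|\mathcal M|$ be the size of its coefficients. When paired with any fixed Schwartz function, the two components of (18) read
$$\begin{aligned}i\dot\epsilon&=L_+\epsilon_1+iL_-\epsilon_2+\mathcal MR+O(\lambda^2+\lambda|\mathcal M|),\\ i\dot\chi&=L_aa+iL_bb-i\lambda\,\delta\cdot\nabla R+O(\lambda^2+\lambda|\mathcal M|).\end{aligned}\tag{19}$$
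Pairing the first line with $i\Lambda R$, $i\nabla R$ and $R$ eliminates $\dot\epsilon$, by (14), and isolates the coefficients of $\mathcal M$. Thus $|\mathcal M|\le C(\|\epsilon\|+\lambda^2)$, and
$$|\lambda_z|+|X_z|\le C(m/\lambda+\lambda)\le C.\tag{20}$$
If $h\le0$, then (17) gives $m\le C\lambda^2$, so that $|\lambda_z|\le C\lambda$. The width $\lambda$ cannot then vanish at a finite distance. This proves that $h>0$ is necessary in (II).

Let now $h>0$. The second line of (19) gives $\dot a=L_bb-\lambda\,\delta\cdot\nabla R+O(\lambda^2)$. We pair it with $\psi$ and use (16) and (20). The quantity $Y=2\lambda\langle a,\psi\rangle=O(\lambda^2)$ is found to satisfy
$$Y_z=-W-2K+O(\lambda).$$
Since $S=O(\lambda)$, Eq. (5) turns, for beams of finite variance, into the corrected virial identity
$$\partial_z(V-Y)=2h+O(\lambda).\tag{21}$$

Equation (1) and its invariants are unchanged by $u\to u^*(-x,z_c-z)$. We may therefore replace a beam collapsing at $z_c$ by one emerging from a focus at $z=0$. For such a beam, (20) shows that $\lambda\le Cz$ and that $X$ has a limit as $z\to0$, which we take as the origin.

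Its variance is controlled as in Refs. [4,5]. For $\theta=\min\{|x|^2,\rho^2\}$, Eqs. (4) and (12) give $|\partial_z\int\theta|u|^2|\le C(\int\theta|u|^2)^{1/2}$, while $\int\theta|u|^2\to0$ as $z\to0$. Integrating and letting $\rho\to\infty$ gives $I\le Cz^2$. By (12), $|V|\le Cz$.

The next estimates will also be needed for beams launched close to a focus. We thus consider any narrow solution on $z_1<z\le z_0$, with $z_0$ small, whose limiting values at $z_1\ge0$ satisfy
$$\lambda=O(z_1),\quad V=2hz_1+O(z_1^2),\quad I=4hz_1^2+O(z_1^3),\quad\int x|u|^2=0.\tag{22}$$
Constants may now depend on $h$, but not on $z_1$. An emerging beam satisfies (22) with $z_1=0$.

By (20) and (21), $\lambda\le Cz$ and $V=2hz+O(z^2)$. Also $|\int xs|\le2\sqrt I\,\|q\|\le Cz\sqrt I$. Equation (5) first gives $I\le Cz^2$, and then
$$\int x\cdot\mathcal J=4hz+O(z^2),\qquad I=4hz^2+O(z^3).\tag{23}$$
Next, $\partial_z\int x|u|^2=2J+\delta S=O(z)$, so that $\int x|u|^2=O(z^2)$. The Cauchy–Schwarz inequality and $n\le C\lambda$ give
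$$\int|x|\,\big||u|^2-\lambda^{-2}R^2(y)\big|\,dx\le C\lambda(\sqrt I+|X|+\lambda).$$
It follows that $P_*|X|\le Cz^2+C\lambda|X|$, and therefore
$$X=O(z^2),\qquad\int|x||u|^2=c_1\lambda+O(z^2),\qquad c_1=\int|y|R^2.\tag{24}$$

The variance alone does not fix $\lambda$, because a weak distant halo could carry it. To exclude this, observe that
$$H(e^{i\varphi}u)+K\ge-Cz^2$$
for every real $\varphi$ with $u\nabla\varphi\in L^2$. This is obvious if $H(e^{i\varphi}u)>H_0$. Otherwise $E(e^{i\varphi}u)$ is bounded and $G$ is unchanged, so the squared gradient norm changes by $O(1)$. The field $e^{i\varphi}u$ is then narrow, with width at most $2\lambda$, and (17) applies.

We choose $\varphi=-|x|^2/4z+\tau\theta$. At $\tau=0$, Eqs. (6) and (23) give
$$H(e^{i\varphi}u)+K=h-\frac1{2z}\int x\cdot\mathcal J+\frac I{4z^2}=O(z).$$
Hence, for every real $\tau$,
$$Cz+\tau\int\nabla\theta\cdot\Big(\mathcal J-\frac xz|u|^2\Big)+\tau^2\int|\nabla\theta|^2|u|^2\ge0.$$
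Take $\theta=\Theta(\xi)$ with $\xi=x/z$, and write $[\Theta]=\int\Theta(x/z)|u|^2dx$. By (4), the coefficient of $\tau$ is exactly $\partial_z[\Theta]$. The discriminant condition is thus
$$\big|\partial_z[\Theta]\big|\le\frac C{\sqrt z}\,\big[|\nabla\Theta|^2\big]^{1/2}.\tag{25}$$
The factor $z^{-1/2}$ is integrable at the focus. With $\Theta=|\xi|$, Eqs. (24) and (25) yield
$$\Big|\frac{\lambda(z)}z-\frac{\lambda(z')}{z'}\Big|\le C\sqrt z,\qquad z_1<z'<z\le z_0.\tag{26}$$

For an emerging beam, $\lambda/z$ therefore has a limit $\mu\ge0$ as $z\to0$. By (13) and (24), $[\Theta]\to\int\Theta(\mu y)R^2dy$ for bounded continuous $\Theta$. Now apply (25) to $\Theta_\rho=(|\xi|-\rho)_+^2$, for which $|\nabla\Theta_\rho|^2=4\Theta_\rho$. For $z'<z$ this gives
$$[\Theta_\rho]^{1/2}(z')\le[\Theta_\rho]^{1/2}(z)+C\sqrt z,$$
with $C$ independent of $\rho$. Choosing first $z$ small and then $\rho$ large shows that the tails of the second moment are uniformly small as $z'\to0$. We may thus take $\Theta=|\xi|^2$ in the limit, and (23) gives
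$$\mu=2\sqrt h/\|yR\|.\tag{27}$$
Together with $\lambda\|\nabla u\|\to\sqrt{P_*}$, (23) and $\int x|u|^2=O(z^2)$, this proves (9).

*4. Collapse at the threshold power:* Fix $h>0$, and define $\mu$ by (27). Following Merle's compactness method [17], we launch beams closer and closer to the focus. In the $(p,q)$ components, let
$$f_\ell=\frac{c_\ell}{\ell}\,(R,\,i\ell\psi)\Big(\frac x\ell\Big),\qquad \ell\to0,$$
where $c_\ell=1+O(\ell^2)$ normalizes the power to $P_*$. This field has $j=0$, $s=0$ and an even intensity. The expansion leading to (17) applies with $\lambda=\ell$ and $m=O(\ell^2)$, so $H(f_\ell)+K=O(\ell^2)$. Define $z_\ell>0$ and the solution $u_\ell$ by
$$4z_\ell^2\,[h-H(f_\ell)-K]=I(f_\ell),\qquad u_\ell(z_\ell)=e^{i|x|^2/4z_\ell}f_\ell.\tag{28}$$
By (6), $u_\ell$ has $P=P_*$, $J=0$ and $H+K=h$. At $z_\ell$ one has $V=I/2z_\ell$, so (22) holds with $z_1=z_\ell$. Moreover $\lambda(z_\ell)\sim\ell\sim\mu z_\ell$.

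As long as it exists, $u_\ell$ remains narrow up to a small distance $z_0$ independent of $\ell$, since $\lambda\le Cz$. By (26),
$$|\lambda(z)/z-\mu|\le C\sqrt z+o(1)\qquad(\ell\to0).\tag{29}$$
Hence $\lambda\ge\mu z/2$ if $z_0$ is small enough. The solution therefore exists on $[z_\ell,z_0]$, with $\|\nabla u_\ell\|\le C/z$ and $I\le Cz^2$.

These bounds make $u_\ell(z_0)$ precompact in $L^2$. Along a subsequence, $u_\ell(z)$ converges for every $z\in(0,z_0]$, strongly in $L^2$ and weakly in $H^1$, to a solution $u$ of (1). It has $P=P_*$, $J=0$ and $I\le Cz^2$. Since $P\le\sqrt I\,\|\nabla u\|$, it emerges from a focus at $z=0$.

It remains to identify its Hamiltonian. The moments $\int|x||u_\ell|^2$ converge, because the variances are bounded. By (24) and (29), $z^{-1}\int|x||u|^2\to c_1\mu$ as $z\to0$. Applying (24) and (27) to $u$ itself shows that $H(u)+K=h$. Reversing the propagation and undoing the boost completes the proof of (II).

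*5. Collapse above the threshold power:* Let $P>P_*$. Following an idea of Bourgain and Wang [18], we place the excess power in a background that is flat at the focus. Let $v$ solve (1), with $v(0)$ smooth, compactly supported away from $x=0$, and of power $P-P_*$. For small $z$ it is bounded in the Schwartz class. By (1), all its derivatives vanish at $(x,z)=(0,0)$, so $|v|\le C_k(z+|x|)^k$ for every $k$. Constants may now depend on $v$.

We redefine $u_\ell$ by adding $v(z_\ell)$ to the input (28), and put
$$w=u_\ell-v,\qquad f=\nu w,\qquad\nu=\sqrt{P_*/P(w)}.$$
The field $f$ has power $P_*$ and solves (1) with the right-hand side
$$\mathcal N=-\nu N+i\frac{\nu_z}{\nu}f+(1-\nu^{-2})F(f),\qquad N=F(v+w)-F(v)-F(w).$$
All beam parameters now refer to $f$. Consider the largest interval starting at $z_\ell$, and contained in $[z_\ell,z_0]$, on which
$$|\nu-1|\le\tfrac12,\quad|H(f)+K-h|\le1,\quad\tfrac12\mu z\le\lambda\le2\mu z,\quad|X|\le z,\quad I\le5hz^2.\tag{30}$$
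These inequalities are strict at $z_\ell$ for small $\ell$.

On this interval $f$ is narrow. We write $f=f_0+r$, where $f_0$ is the part of (13) that contains $R$. Then $\|r\|\le Cz$ and $\|\nabla r\|\le C$, whence $\|r\|_{L^4}^2\le Cz$. By flatness, $vf_0$ and $v\nabla f_0$ are smaller than any power of $z$ in every polynomially weighted $L^p$ norm. Since $|N|\le C(|v||w|^2+|v|^2|w|)$ and $v$ decays rapidly, we obtain
$$\|(1+|x|^2)N\|\le Cz,\qquad\int(1+|x|^2)|N||f|\le Cz^2,\qquad\int(1+|x|)|N||\nabla f|\le Cz.$$
Thus $\partial_zP(w)=O(z^2)$, so that $\nu_z=O(z^2)$ and $\nu=1+O(z^3)$. Also $\|F(f)\|\le C\|f\|\|\nabla f\|^2\le Cz^{-2}$, which gives $\|\mathcal N\|\le Cz$.

Part 3 used Eq. (1) in four places, which are modified as follows.

(i) Equation (18) acquires a term of $L^2$ norm $\lambda^2\|\mathcal N\|=O(\lambda^3)$. It is absorbed by the errors in (19).

(ii) Equation (4) acquires the source $2\,\mathrm{Im}(f^*\cdot\mathcal N)$. Since $f^*\cdot F(f)$ is real, the integral of its modulus against $1+|x|^2$ is $O(z^2)$.

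(iii) The derivatives $V_z$ and $J_z$ acquire terms of size $2|\langle\mathcal N,f+x\cdot\nabla f\rangle|$ and $2|\langle\mathcal N,\nabla f\rangle|$. Both are $O(z)$. For the part $N$ this follows from the bounds above. For the part $if$, the pairings equal $V$ and $J$, which are bounded by (12). For the part $F(f)$, they equal $\int G=O(z^{-2})$ and $0$.

(iv) The Hamiltonian of $f$ is no longer constant. However, $H(u_\ell)$ and $H(v)$ are, and
$$|H(u_\ell)-H(v)-H(w)|\le C\int\big[(|\mathcal Lv|+|v|^3)|w|+|v||w|^3\big]\le Cz.$$
Also $H(f)-H(w)=O(|\nu-1|z^{-2})=O(z)$. Hence $H(f)+K=h+O(z)$.

Consequently (20), (21), (23) and (24) keep their form, and (25) with $\Theta=|\xi|$ gains only an $O(z)$ term. Estimate (29) therefore still holds. For small $z_0$ and $\ell$, every inequality in (30) is strictly improved, so (30) persists up to $z_0$.

The compactness argument of part 4 now gives a solution $u=v+w$ on $(0,z_0]$, with $P(w)=P_*+O(z^3)$ and $\|xw\|\le Cz$. Thus $\|\nabla u\|\to\infty$ as $z\to0$. Its power is $\lim P(u_\ell)=P$, because $\langle v,w\rangle\to0$ at $z_\ell$. Reversing the propagation completes the proof of (I).

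*6. Fixed beams with large mismatch or walk-off:* Here we use the averaging method of Ref. [19]. Norms are taken over $z>0$ and $x\in\mathbb R^2$. The operator $\mathcal Df=\int_0^ze^{i(z-z')\mathcal L}f(z')dz'$ maps $L^{4/3}$ to $L^4$, uniformly in $\beta$ and $\delta$, and a solution with finite $L^4$ norm does not collapse [13].

Suppose that $\tilde u$ has the same input as $u$ and solves (1) up to an error $e$. Divide the half-line into finitely many intervals on which $\|\tilde u\|_{L^4}\le\eta$, with $\eta$ a small constant. The $L^4$ norms $d_k$ of $u-\tilde u$ on these intervals obey
$$d_k\le C\sum_{l\le k}(\eta^2d_l+d_l^3)+\|\mathcal De\|_{L^4}.$$
By induction and continuity, $u$ has finite $L^4$ norm if $\|\mathcal De\|_{L^4}$ is small enough in terms of $\|\tilde u\|_{L^4}$.

For $B=\beta=\delta=0$, Eqs. (5) and (6) show that $z^2E(e^{-i|x|^2/4z}u)$ is constant. Below threshold, (10) then gives $\int|u|^4dx\le C/(1+z^2)$, so the $L^4$ norm is finite. By (11), this extends to all $\beta$ and $\delta$ when $B=0$. It also holds for a single wave of power below $P_c$.

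For (IIIa), take for $\tilde u_n=e^{-i\beta_nz}\phi_n$ the solution with $B=0$, where $\phi$ does not depend on $\beta$. Up to the phase $e^{-i\beta_nz}$, the error is $e^{4i\beta_nz}$ times the fixed $L^{4/3}$ function $B\phi_{3-n}^2\phi_n^*$. We approximate this function by a smooth compactly supported one and integrate by parts in $z'$. This shows that $\|\mathcal De\|_{L^4}\to0$ as $|\beta|\to\infty$.

For (IIIb), take $\tilde u_n=e^{-i\beta_nz}\phi_n(x-\delta_nz,z)$, where each $\phi_n$ solves the single-wave equation. Then $\|e\|_{L^{4/3}}\le C\|\tilde u_1\tilde u_2\|_{L^2}\|\tilde u\|_{L^4}$. We approximate $\phi_n$ in $L^4$ by bounded compactly supported functions, whose translates overlap only for $z\le C/|\delta|$. Hence the error tends to zero as $|\delta|\to\infty$, uniformly in $\beta$. This proves (III).

In conclusion, the powers at which two coupled waves can collapse are exactly those with $P\ge P_*$, and the reduction of this threshold by FWM survives every mismatch and walk-off. For $A=2B=2$ the threshold is always $P_c/2$, compared with the no-collapse bound $P_c/4$ and the large-mismatch value $2P_c/3$ of Ref. [6]. The simulations of that work used inputs of fixed shape, and (III) accounts for the inhibition they display. It is overcome by narrow beams whose components, proportional to $R\pm i\lambda\psi$, carry opposite phase tilts. At threshold, walk-off acts on the Hamiltonian: collapse requires $(H-|J|^2/P_*)/P_*>-\kappa|\delta|^2$, whereas the solutions (11) without FWM approach the lower value $-|\delta|^2/4$. We have not proved uniqueness of the collapsing beams at threshold, nor the existence of stable collapse just above it when both $B$ and $\delta$ are nonzero.

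---

[1] R. Y. Chiao, E. Garmire, and C. H. Townes, Phys. Rev. Lett. **13**, 479 (1964).

[2] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[3] M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[4] F. Merle, Duke Math. J. **69**, 427 (1993).

[5] T. Hmidi and S. Keraani, Int. Math. Res. Not. **2005**, 2815 (2005).

[6] L. Bergé, O. Bang, and W. Krolikowski, Phys. Rev. Lett. **84**, 3302 (2000); arXiv:patt-sol/9909007.

[7] L. Fanelli and E. Montefusco, arXiv:0705.0491.

[8] X. Cheng, Z. Guo, G. Hwang, and H. Yoon, arXiv:2202.10757.

[9] X. Cheng, Z. Ma, and J. Zheng, arXiv:2504.01674.

[10] Sh. Mardonov *et al.*, Phys. Rev. A **91**, 043604 (2015); arXiv:1504.02860.

[11] V. Banica, R. Carles, and T. Duyckaerts, arXiv:0904.1317; N. Matsui, arXiv:2108.06205.

[12] P. Raphaël and J. Szeftel, J. Amer. Math. Soc. **24**, 471 (2011).

[13] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

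[14] V. Banica, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **3**, 139 (2004).

[15] M. I. Weinstein, Commun. Partial Differ. Equ. **11**, 545 (1986).

[16] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[17] F. Merle, Commun. Math. Phys. **129**, 223 (1990).

[18] J. Bourgain and W. Wang, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) **25**, 197 (1997).

[19] T. Cazenave and M. Scialom, Rev. Mat. Complut. **23**, 321 (2010); for coupled waves, see P. Antonelli and R. M. Weishäupl, arXiv:1303.6427.
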